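\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\p{\mathbf{p}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}
\title{Lower deviations for Branching Processes \\
in Random Environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a branching process in random environment $(Z_n)$ in
which every individual has at least one child. Bansaye and Berestycki found
the exponential rate of $\P(Z_n\le e^{cn})$ when $c$ is below the typical
growth rate. They also showed that, given this event,
$t\mapsto\frac1n\log Z_{[nt]}$ converges uniformly in probability to a
function which is first zero and then linear.

We give a short proof of both statements. It rests on one bound for the
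negative moments of $Z_n/Z_0$, which follows in a few lines from the law of
large numbers. Used once, this bound gives the rate. Used before and after
an intermediate generation, it gives the trajectory. The moment assumptions
of the original theorem are not needed: it is enough that the typical growth
rate be finite.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability distribution on the set of offspring laws
$p=(p(k))_{k\ge0}$, and write $m(p)=\sum_k kp(k)$. Let
$\p,\p_0,\p_1,\dots$ be independent with law $\mu$. In the branching process
in random environment (BPRE) $(Z_n)_{n\ge0}$, individuals reproduce
independently given $(\p_i)_{i\ge 0}$, those of generation $n$ according to
$\p_n$. We write $\P_z$ for the law of the process started from $z$
individuals, the environment being random, and $\P=\P_1$. Under $\P_z$,
$(Z_n)$ is a homogeneous Markov chain. Put
$$L:=\log m(\p),\qquad \bar L:=\E(L),\qquad
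S_n:=\sum_{i=0}^{n-1}\log m(\p_i),$$
so that the mean of $Z_n$ given the environment is $ze^{S_n}$.

Suppose that every individual has a child. The population can then fall
behind its usual growth rate $\bar L$ in two ways: individuals may have
exactly one child for a long time, or the environments may be poor. The main
theorem of Bansaye and Berestycki \cite[Theorem 2]{BB} says how the two
combine. It gives the cost of the event $\{Z_n\le e^{cn}\}$ and the
trajectory that realizes it, when the first two moments of $\p$ are bounded.
Their proof cuts the path where it first exceeds a large threshold and
compares $Z_n$ with $e^{S_n}$ from then on. For the trajectory, it covers
the forbidden region with small rectangles, makes the estimates uniform in
the slope, and controls the overshoot at the threshold.

The rate has since been obtained in other ways. Bansaye and B\"oinghoff
\cite{BBo} extended the threshold method to weaker moment assumptions and to
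processes with deaths. Huang and Liu \cite{HL}, and then Grama, Liu and
Miqueu \cite{GLM}, apply the G\"artner--Ellis theorem to sharp asymptotics
of the harmonic moments $\E(Z_n^{-u})$. These asymptotics rest on a change
of measure and on the harmonic moments of $W=\lim e^{-S_n}Z_n$, studied in
\cite{HL,GLM2}. See \cite{NV} for the Galton--Watson case and \cite{GMPV}
for processes with immigration. For the uniform convergence of the
trajectory, we know of no proof other than the original one.

\medskip

In this note we prove the whole theorem without cutting the path at a random
time, without changing the measure and without using $W$. The only limit
theorems we quote are the law of large numbers and Cram\'er's theorem, both
for sums of i.i.d.\ variables.

Several ingredients come from the works above. The use of harmonic moments
for this problem is due to \cite{HL,GLM}. The dual expression of the rate in
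Lemma \ref{L:dual} is in \cite{GLM}, as is, under moment assumptions, a
sharp form of Lemma \ref{L:key} for a fixed initial size. Iterating a
one-step negative moment of $Z_{i+1}/Z_i$ goes back to
\cite[Section 5.3]{BB}, and the law of large numbers is used for that step
in \cite[Section 4.2]{BBo}. Those two papers divide the ratio by $m(\p_i)$.
We do not, so its negative powers are bounded by $1$ and no question of
integrability arises. We treat small populations with a Lyapunov function, a
standard device for Markov chains. The main simplification is in Section
\ref{S:traj}, where the same bound yields the trajectory in a single
computation.

\section{Main results}

Throughout the paper we assume only that
\begin{equation}\label{E:hyp}
\P(\p(0)=0)=1\qquad\text{and}\qquad \bar L<\infty .
\end{equation}
In particular $L\ge0$ and $(Z_n)$ is nondecreasing. Define
$$\psi(x):=\sup_{\lambda\in\R}\{\lambda x-\log\E(e^{\lambda L})\},\qquad
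\kappa(u):=-\log\E(e^{-uL})\quad(u\ge0).$$
The function $\kappa$ is concave and $C^1$ on $[0,\infty)$, with
$\kappa(0)=0$ and $\kappa'(0)=\bar L$. We have
\begin{equation}\label{E:legendre}
\psi(x)\ge\sup_{u\ge0}\{\kappa(u)-ux\},\qquad
\text{with equality if } x\le\bar L,
\end{equation}
the equality following from Jensen's inequality. Cram\'er's theorem for
half-lines \cite[Corollary 2.2.19]{DZ} states that
\begin{equation}\label{E:cramer}
\lim_{n\to\infty}-\frac1n\log\P(S_n\le xn)=\psi(x)\in[0,\infty]
\qquad\text{for every } x\le\bar L .
\end{equation}

Let $d:=\min\{k:\P(Z_1=k)>0\}$ be the least possible number of children. Our
first statement is that slow growth costs no more than a poor environment.
It is the lower deviation half of \cite[Proposition 1]{BB}, in the setting
\eqref{E:hyp}.

\begin{Prop}\label{P:env}
For every $x\le\bar L$,
$$\limsup_{n\to\infty}-\frac1n\log\P(Z_n\le e^{xn})\le\psi(x).$$
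If $d<e^x$, the same holds for $\P(Z_n<e^{xn})$.
\end{Prop}

Next let $\rho:=-\log\E(\p(1))\in[0,\infty]$, so that
$\P(Z_n=1)=e^{-\rho n}$. We use the convention $0\cdot\infty=0$. For
$0\le c<\bar L$, put
$$\chi(c):=\inf_{t\in[0,1]}v(t),\qquad
v(t):=\rho t+(1-t)\,\psi\Big(\frac c{1-t}\Big),\qquad v(1):=\rho .$$
For $c<0$ the event $\{Z_n\le e^{cn}\}$ is empty, and
$\chi(c):=\psi(c)=\infty$. When $\rho<\infty$ and $0<c<\bar L$, Lemma
\ref{L:dual} below shows that $v$ has a single minimizer $t_c$, which lies
in $[0,1-c/\bar L]$. We then set
$$f_c(t):=\frac{c}{1-t_c}\,(t-t_c)_+\qquad(0\le t\le1),$$
and we set $f_0:=0$.

\begin{Thm}\label{T:main}
Assume \eqref{E:hyp} and let $c<\bar L$.
\begin{itemize}
\item[(a)] If $\mu(\p(1)>0)>0$, then
$-\frac1n\log\P(Z_n\le e^{cn})\to\chi(c)$. For $c\ge0$, conditionally on
$Z_n\le e^{cn}$,
$$\sup_{t\in[0,1]}\Big|\frac1n\log Z_{[nt]}-f_c(t)\Big|\longrightarrow0
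\qquad\text{in probability.}$$
\item[(b)] If $\mu(\p(1)>0)=0$, then
$-\frac1n\log\P(Z_n\le e^{cn})\to\psi(c)$. The same limit holds for
$\P(Z_n<e^{cn})$, unless $c=\log d$ and $\mu(\p(d)=1)>0$. For
$c>\inf\operatorname{supp}L$, conditionally on $Z_n\le e^{cn}$,
$$\sup_{t\in[0,1]}\Big|\frac1n\log Z_{[nt]}-ct\Big|\longrightarrow0
\qquad\text{in probability.}$$
\end{itemize}
In both cases, the conditional probability that the supremum exceeds a given
positive number decays exponentially in $n$.
\end{Thm}

This is \cite[Theorem 2]{BB}, with the boundedness hypothesis of that paper
weakened to $\bar L<\infty$. The rate in (b) is stated there for the strict
inequality and without exception, but the exception is necessary. Indeed, if
$c=\log d$ and $\mu(\p(d)=1)>0$, then $\P(Z_n<e^{cn})=\P(Z_n<d^n)=0$, while
$\psi(c)=-\log\mu(\p(d)=1)$ is finite.

\medskip

Let us explain the idea. The moment $\E_z((z/Z_n)^u)$ decays at rate
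$\kappa(u)$ in two situations: when $z$ is large, whatever $u$, and when
$\kappa(u)\le\rho$, whatever $z$. The exponent suited to
$\{Z_n\le e^{cn}\}$ is
\begin{equation}\label{E:s}
s:=\inf\{u\ge0:\ \kappa'(u)\le c\ \text{ or }\ \kappa(u)\ge\rho\},
\end{equation}
and $\kappa'(s)$ is the final slope of $f_c$. To rule out a path that passes
below $f_c$ at some generation, we use an exponent slightly smaller than $s$
from that generation on. This puts us in the second situation. To rule out a
path that passes above $f_c$, we use an exponent slightly larger than $s$.
A population above $f_c$ is large, so we are in the first situation.

After an example in Section \ref{S:example}, we prove Proposition
\ref{P:env} in Section \ref{S:env}, two lemmas in Section \ref{S:lemmas},
and the theorem in Section \ref{S:proof}.

\section{An example with two environments}\label{S:example}

Take the values of \cite[Section 3]{BB}: $L$ equals $1$ or $2$ with equal
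probabilities, $\E(\p(1))=0.4$ and $c=1.1$. With $y=e^{-u}$,
$$e^{-\kappa(u)}=\frac{y+y^2}2,\qquad \kappa'(u)=\frac{1+2y}{1+y}.$$
Thus $\kappa$ reaches $\rho$ when $y=(\sqrt{4.2}-1)/2$. At that point
$\kappa'\approx1.344$ is still larger than $c$, so this point is $s$. Lemma
\ref{L:dual} below gives the slope $\kappa'(s)\approx1.344$ and the take-off
time $t_c=1-c/\kappa'(s)\approx0.182$, in agreement with the numerical
values in \cite{BB}.

\section{Proof of Proposition \ref{P:env}}\label{S:env}

Suppose first that $d<e^x$, and fix $j$ such that $2d^j\le e^{xj}$. With
positive probability, every individual has exactly $d$ children during the
first $j$ generations, so $\P(Z_j=d^j)>0$. By Markov's inequality, under
$\P_z$ and given the environment, $Z_n<2ze^{S_n}$ has probability at least
$1/2$. Taking $z=d^j$, we get
$$\P\big(Z_{j+n}<e^{x(j+n)}\big)\ \ge\ \tfrac12\,\P(Z_j=d^j)\,
\P(S_n\le xn).$$

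Suppose now that $d\ge e^x$, so that $Z_n\ge e^{xn}$ a.s. On
$\{S_n\le xn\}$ the mean of $Z_n$ given the environment is at most $e^{xn}$,
which forces $Z_n=e^{xn}$ a.s.\ on this event. Hence
$\P(Z_n\le e^{xn})\ge\P(S_n\le xn)$.

In both cases \eqref{E:cramer} gives the result. \qed

\section{Two key lemmas}\label{S:lemmas}

\subsection{The dual form of $\chi$}

The first lemma is deterministic. It expresses the rate and the limiting
trajectory in terms of $s$.

\begin{Lem}\label{L:dual}
Let $0<c<\bar L$. If $\rho=\infty$, assume also that
$c>\inf\operatorname{supp}L$. Then the number $s$ in \eqref{E:s} belongs to
$(0,\infty)$ and, with $a:=\kappa'(s)$,
$$\kappa(s)\le\rho,\qquad c\le a\le\bar L,\qquad \chi(c)=\kappa(s)-sc .$$
The only minimizer of $v$ is $t_c=1-c/a$, so that $f_c(t)=(c-a(1-t))_+$.
\end{Lem}

When $\rho=\infty$, $v$ is infinite on $(0,1]$. So $t_c=0$,
$\chi(c)=\psi(c)$ and $f_c(t)=ct$, which lets us treat the trajectories in
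(a) and (b) together.

\begin{proof}
We have $\kappa'(0)>c$, and $\kappa(0)=0<\rho$ because $\bar L>0$. Hence
$s>0$. If $s$ were infinite, we would have $cu\le\kappa(u)<\rho$ for all
$u$. Then $\rho=\infty$, and $\E(e^{u(c-L)})\le1$ for all $u$, so $L\ge c$
a.s. This is the case we excluded. By continuity, $a\ge c$ and
$\kappa(s)\le\rho$, and at least one of the two is an equality. By
concavity, $a\le\bar L$.

For $t<1$ and $x=c/(1-t)$,
$$v(t)-(\kappa(s)-sc)=t\,\big[\rho-\kappa(s)\big]
+(1-t)\,\big[\psi(x)-(\kappa(s)-sx)\big].$$
Both brackets are nonnegative. The concave function $u\mapsto\kappa(u)-ux$
is maximal at $s$ if and only if $x=a$. So by \eqref{E:legendre} the second
bracket vanishes exactly when $t=1-c/a$. For this $t$ the first term
vanishes too, since $a=c$ or $\kappa(s)=\rho$. Finally,
$v(1)=\rho>\kappa(s)-sc$.
\end{proof}

\subsection{The cost of growing slowly}

All our upper bounds on probabilities come from the next lemma.

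\begin{Lem}\label{L:key}
Let $u\ge0$ and $r<\kappa(u)$. There are constants $C$ and $N$ such that
$$\E_z\big(Z_n^{-u}\big)\le C\,e^{-rn}z^{-u}\qquad
\text{for all } n\ge0 \text{ and } z\ge N.$$
If moreover $r<\rho$, then $C$ can be chosen so that this holds for all
$z\ge1$.
\end{Lem}

\begin{proof}
Given $\p$, let $X_1,X_2,\dots$ be i.i.d.\ with law $\p$. The ratio
$z/(X_1+\dots+X_z)$ is at most $1$, and by the law of large numbers it tends
a.s.\ to $e^{-L}$ as $z\to\infty$. By bounded convergence,
$\E_z((z/Z_1)^u)\to e^{-\kappa(u)}<e^{-r}$. So there is an integer $N$ such
that
\begin{equation}\label{E:onestep}
\E_z\big(Z_1^{-u}\big)\le e^{-r}z^{-u}\qquad(z\ge N).
\end{equation}
Since $(Z_n)$ is nondecreasing, we can iterate \eqref{E:onestep}. This gives
the first claim, with $C=1$.

If $r<\rho$, choose $b\in(0,1)$ with $e^{-\rho}+b\le e^{-r}$, and put
$$V(z):=b^{\min(z,N)}z^{-u}.$$
Then $\E_z(V(Z_1))\le e^{-r}V(z)$ for every $z\ge1$. For $z\ge N$, this is
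\eqref{E:onestep}. For $z<N$, either $Z_1=z$, which has probability
$\E(\p(1)^z)\le e^{-\rho}$, or $Z_1>z$, in which case $V(Z_1)\le bV(z)$.
Iterating, we obtain
$$b^N\,\E_z\big(Z_n^{-u}\big)\le\E_z(V(Z_n))\le e^{-rn}V(z)
\le e^{-rn}z^{-u},$$
which is the second claim, with $C=b^{-N}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

There is nothing to prove for $c<0$, so let $0\le c<\bar L$.

\subsection{The cost of the deviation}\label{S:rate}

Markov's inequality gives $\P(Z_n\le e^{cn})\le e^{ucn}\,\E(Z_n^{-u})$.
Apply Lemma \ref{L:key} with $z=1$ and let $r\uparrow\min(\kappa(u),\rho)$.
For every $u\ge0$, we get
\begin{equation}\label{E:chernoff}
\liminf_{n\to\infty}-\frac1n\log\P(Z_n\le e^{cn})\ \ge\
\min(\kappa(u),\rho)-uc .
\end{equation}

\emph{Case (a): $\rho<\infty$.} Let $c>0$. By Lemma \ref{L:dual}, the right
side of \eqref{E:chernoff} equals $\chi(c)$ for $u=s$. For the converse we
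follow the strategy of \cite{BB} and keep the population at $1$ until
generation $k=\lceil nt_c\rceil$. Since $a(n-k)\le cn$,
$$\P(Z_n\le e^{cn})\ \ge\ e^{-\rho k}\,\P\big(Z_{n-k}\le e^{a(n-k)}\big).$$
Proposition \ref{P:env} with $x=a$ then gives
$$\limsup_{n\to\infty}-\frac1n\log\P(Z_n\le e^{cn})
\le\rho t_c+(1-t_c)\psi(a)=\chi(c).$$

For $c=0$, the event is $\{Z_0=\dots=Z_n=1\}$. Its probability is
$e^{-\rho n}$ and on it the trajectory equals $f_0$. Moreover
$\chi(0)=\rho$, because $\psi(0)=-\log\P(\p(1)=1)\ge\rho$.

\medskip

\emph{Case (b): $\rho=\infty$.} By \eqref{E:legendre}, the supremum over $u$
of the right side of \eqref{E:chernoff} is $\psi(c)$. Together with
Proposition \ref{P:env}, this gives the rate of $\P(Z_n\le e^{cn})$, and
also that of $\P(Z_n<e^{cn})$ when $d<e^c$.

When $d\ge e^c$, we have $\P(Z_n<e^{cn})=0$. Now $L\ge\log d\ge c$ a.s., and
$L=c$ requires $c=\log d$ and $\p(d)=1$. Outside the excepted case we
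therefore have $L>c$ a.s., and $\psi(c)=\infty$ by \eqref{E:cramer}, as
required.

\subsection{The trajectory}\label{S:traj}

The values of $c$ that remain, in (a) and in (b), are those of Lemma
\ref{L:dual}. Fix $\epsilon>0$. Since $\kappa'(s)=a$, we can choose
$\delta\in(0,s)$ so small that, with $\eta:=\delta\epsilon/2$,
$$r_h:=\kappa(s)+ah-\eta\ <\ \kappa(s+h)\qquad
\text{for } h\in\{-\delta,0,\delta\}.$$
Note that $r_{-\delta}<r_0<\rho$. So Lemma \ref{L:key} provides $C$ and $N$
such that, for all $j\ge0$,
\begin{equation}\label{E:three}
\E_z\big(Z_j^{-(s+h)}\big)\le C\,e^{-r_hj}z^{-(s+h)}\qquad
\begin{cases}
\text{for } z\ge1, & \text{if } h\in\{-\delta,0\},\\
\text{for } z\ge N, & \text{if } h=\delta .
\end{cases}
\end{equation}

Let $n$ be so large that $e^{\epsilon n}\ge N$, and let $0\le k\le n$. Put
$g_k:=cn-a(n-k)$, so that $nf_c(k/n)=(g_k)_+$. The two ways of being far
from $f_c$ at generation $k$ are
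$$B_{k,\delta}:=\{\log Z_k\ge(g_k)_++\epsilon n\},\qquad
B_{k,-\delta}:=\{\log Z_k\le(g_k)_+-\epsilon n\}.$$
On the first event $Z_k\ge N$. The second is empty unless $g_k>0$, because
$Z_k\ge1$. Hence, for $h=\pm\delta$, two facts hold on $B_{k,h}$: the bound
\eqref{E:three} applies with $z=Z_k$, and
\begin{equation}\label{E:gain}
h\log Z_k\ \ge\ hg_k+2\eta n .
\end{equation}
We now use, in this order, Markov's inequality, the Markov property at time
$k$ with \eqref{E:three}, then \eqref{E:gain}, and finally \eqref{E:three}
with exponent $s$:
\begin{align*}
\P(B_{k,h},\ Z_n\le e^{cn})
&\le e^{(s+h)cn}\ \E\big(Z_n^{-(s+h)};\,B_{k,h}\big)\\
&\le C\,e^{(s+h)cn-r_h(n-k)}\ \E\big(Z_k^{-(s+h)};\,B_{k,h}\big)\\
&\le C\,e^{(s+h)cn-r_h(n-k)-hg_k-2\eta n}\ \E\big(Z_k^{-s}\big)\\
&\le C^2\,e^{(s+h)cn-r_h(n-k)-hg_k-2\eta n-r_0k}.
\end{align*}
Since $r_h=r_0+ah$, the terms containing $h$ cancel by the definition of
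$g_k$. The last exponent is therefore $(sc-r_0-2\eta)n=-(\chi(c)+\eta)n$,
whatever $k$. Summing over $k$ and $h=\pm\delta$ gives
$$\P\Big(\max_{0\le k\le n}\Big|\frac1n\log Z_k-f_c(k/n)\Big|\ge\epsilon,
\ \ Z_n\le e^{cn}\Big)\ \le\ 2(n+1)\,C^2\,e^{-(\chi(c)+\eta)n}.$$
By Section \ref{S:rate}, $\P(Z_n\le e^{cn})=e^{-\chi(c)n+o(n)}$. Also
$|f_c(t)-f_c([nt]/n)|\le a/n$ for all $t\in[0,1]$. We conclude that
$$\P\Big(\sup_{t\in[0,1]}\Big|\frac1n\log Z_{[nt]}-f_c(t)\Big|\ge2\epsilon
\ \Big|\ Z_n\le e^{cn}\Big)\ \le\ e^{-\eta n+o(n)},$$
and Theorem \ref{T:main} is proved. \qed

\end{document}
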